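\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}[1]{\mathbb E\left[ #1 \right]}
\renewcommand{\Pr}[1]{\mathbb P\left( #1 \right)}
\newcommand{\ind}[1]{\mathbb I_{#1}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{A Short Proof of Pandora's Rule with Tree Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Pandora's Box Problem, a player pays to inspect boxes with independent
random rewards and keeps the best reward found. Boodaghians, Fusco, Lazos and
Leonardi showed that if the boxes form a tree, and a box can be opened only after
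its parent, then a greedy threshold strategy is optimal and its thresholds can be
computed in polynomial time.

We give a short, self-contained proof of this theorem. We use the known recursive
capped values, and replace each cost by a random price with the same mean. For
every realization of the rewards, opening a box raises a simple potential by at
most the price of that box, and by exactly its price if the box is chosen greedily.
Summing over the run proves optimality. The thresholds are computed in one pass
from the leaves to the root.
\end{abstract}

\section{Introduction}

Many search problems require paying to evaluate alternatives of which only one
will be used. In the \emph{Pandora's Box Problem} of \citet{weitzman}, each of $n$
boxes has a cost $c_i$ and hides an independent reward $X_i$ of known
distribution. A strategy $\pi$ opens boxes one at a time until it chooses to stop.
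Writing $S(\pi)$ for the set it opens, we want to maximize the expectation of
\[\textstyle
    \max_{i\in S(\pi)} X_i-\sum_{i\in S(\pi)}c_i .
\]
Weitzman's solution gives box $i$ the \emph{reservation value} $\zeta_i$ at which
$\E{(X_i-\zeta_i)_+}=c_i$. It opens boxes from the largest reservation value
downwards, and stops once the reward in hand beats all the remaining ones.

Often an alternative can be evaluated only after some preliminary step has been
paid for. \citet{bfll} model this by placing the boxes on a rooted tree and
requiring parents to be opened before their children. Their main theorem is that
Weitzman's rule remains optimal once the reservation values are suitably modified.
In this paper we derive that theorem from a single telescoping inequality.

\subsection{Overview of Results and Methods}

We prove the following statement. It is Theorem~1 of~\cite{bfll}, with an explicit
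operation count added.

\begin{thm}\label{thm:main}
Let the order constraints be given by a rooted tree or forest. The boxes can be
assigned thresholds in advance so that the following strategy is optimal among all
adaptive strategies:
\begin{itemize}
    \item Among the boxes currently available, find one of largest threshold.
    \item Stop if there is none, or if the best reward seen exceeds its threshold.
    Otherwise, open it and repeat.
\end{itemize}
Ties may be resolved arbitrarily. If every reward takes at most $s$ values, the
thresholds can be computed in polynomial time, using $O(n^2s)$ arithmetic
operations.
\end{thm}

Two difficulties are singled out in~\cite{bfll}, and we treat them as follows.
\begin{itemize}
    \item[(i)] \textbf{Depth:} A box must be credited for the boxes below it. We
    summarize the subtree of box $i$ by one random number $\kappa_i$, its
    \emph{capped value}, which never exceeds the threshold of $i$. This recursion
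    is due to \citet{bowers} for lines and to \citet{zhang} for trees.
    \item[(ii)] \textbf{Breadth:} A strategy may interleave the branches in any
    way. We follow one potential along the run: \emph{the maximum of the best
    reward seen and the capped values of the available boxes}. When a box is
    opened, the rest of the tree enters the change in potential only through a
    single number, which stays fixed during that step.
\end{itemize}

Our contribution is step (ii). It gives the upper bound for all strategies and its
attainment by the threshold strategy in the same computation. Once the thresholds
are defined, the optimality proof needs no induction over the tree, no exchange
argument and no dynamic program. It never has to identify the box whose reward is
kept. The whole argument is in Section~\ref{sec:opt}, and it uses no outside
result, not even Weitzman's theorem.

\subsection{Related Work}

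The proof in~\cite{bfll} has three stages. It first solves a single line through
optimal stopping times. It then handles a union of lines by an induction that
exchanges two blocks of boxes with random costs. A second induction turns trees
into lines. \citet{yang} pass through the same three cases for Markovian rewards.

Capped values come from the proof of Weitzman's theorem by \citet{kww}; see also
\citet{armstrong} and \citet{cdk}. That proof is in the spirit of the prevailing
charges of \citet{weber}. It trades the cost of a box for the excess of its reward
over its reservation value, and our Claim~\ref{cl:prices} is this trade.
\citet{bowers} extend the method to nested boxes, by applying Weitzman's equation
to the capped value of the next box. \citet{choi} gives a different proof of the
unconstrained theorem by comparing regrets.

The closest work, and the simplest earlier proof for trees that we know of, is
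that of \citet{zhang}. There the prizes sit at the leaves and may be correlated
through their ancestors. Our Definition~\ref{def:thresholds} is Zhang's recursion,
with a reward allowed at every node, and the formula for the optimal value in
Theorem~\ref{thm:opt} also follows from that work. Zhang proves optimality through
three lemmas. The first bounds the payoff of a policy in terms of the branch
containing the leaf it claims. The second shows that the index policy attains its
own bound. The third shows that the index policy also maximizes the bound, a step
needed because the bound depends on the policy. Here the bound is the same for all
policies from the start, and one inequality with its equality case
(Claim~\ref{cl:potential}) does the work of these three steps. The saving does not
come from assuming independent rewards; see Remark~\ref{rem:correlated}.

Index theorems for branching bandits were proved by \citet{weiss},
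\citet{tsitsiklis} and \citet{keller}; see \citet{scully} for a survey. In
expectation, our potential is the analog of the value function that
\citet{whittle} verifies for bandits with a retirement option, and that
\citet{keller} extend to trees. \citet{choo} compute the indices of discounted
branching bandits from that formula, by a recursion similar to the one in
Section~\ref{sec:compute}. Finally, charging mean-zero penalties that make
foresight worthless is the idea of information relaxation duality~\cite{bss}.

\section{Model and Preliminaries}

\paragraph{Notation.}
We write $a\vee b$ for the maximum, $a\wedge b$ for the minimum, and
$(a)_+=a\vee 0$. A maximum over the empty set is $-\infty$.

\paragraph{Order Constraints.}
The boxes $1,\dots,n$ are the nodes of a rooted forest $T$, whose set of roots is
$R$. Box $i$ has children $\ch(i)$, and $T_i$ is the subtree formed by $i$ and its
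descendants. When $S$ is the set of opened boxes, the set $A(S)$ of
\emph{available} boxes consists of those outside $S$ which are roots or have their
parent in $S$. Thus $A(\emptyset)=R$, and opening $i$ replaces $i$ by $\ch(i)$ in
the available set.

\paragraph{The Tree-Constrained Pandora's Box Problem.}
Box $i$ has cost $c_i\ge0$ and reward $X_i\ge 0$, and the rewards are independent.
We let the player start with an outside option $y_0\ge0$; the problem
of~\cite{bfll} has $y_0=0$. The best value in hand after opening $S$ is
\[\textstyle
    y(S):=y_0\vee\max_{i\in S}X_i .
\]
At each step a strategy $\pi$ stops or opens an available box. It may use the
rewards it has observed, and private randomness independent of the rewards. If
$S(\pi)$ is the final set of opened boxes, the \emph{expected revenue} of $\pi$ is
$\E{y(S(\pi))-\sum_{i\in S(\pi)}c_i}$.

\paragraph{Threshold Strategies.}
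Given thresholds $z_1,\dots,z_n$, a \emph{threshold strategy} is any strategy
which obeys two rules, where $S$ denotes the set opened so far:
\begin{itemize}
    \item[(T1)] it opens box $i$ only if $z_i\ge y(S)$ and $z_i\ge z_j$ for all
    $j\in A(S)$;
    \item[(T2)] it stops only if $y(S)\ge z_j$ for all $j\in A(S)$.
\end{itemize}
This includes the strategy of Theorem~\ref{thm:main} under any treatment of ties.
If ties between boxes are broken by a fixed priority, the next box depends only on
$S$. The order of exploration is then fixed, and only the stopping time is
adaptive.

\paragraph{Distributional Assumptions.}
For optimality we need only that the rewards have finite means. For computation we
assume, as in~\cite{bfll}, that each reward takes at most $s$ values. These are
listed in increasing order along with their probabilities.

\section{Optimal Search on Tree Constraints}

Theorem~\ref{thm:main} is the combination of Theorem~\ref{thm:opt} (optimality)
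and Theorem~\ref{thm:compute} (computation) below.

\subsection{Optimality of the Threshold Strategy}\label{sec:opt}

The thresholds come from Weitzman's equation, applied as though a box contained
the capped values of its children as well as its own reward.

\begin{definition}[Thresholds, Capped Values and Prices]\label{def:thresholds}
Going from the leaves to the roots, define for each box $i$
\[\textstyle
    W_i:=X_i\vee\max_{j\in\ch(i)}\kappa_j,\qquad
    z_i:=\min\left\{z:\ \E{(W_i-z)_+}=c_i\right\},\qquad
    \kappa_i:=W_i\wedge z_i .
\]
We call $z_i$ the threshold of $i$, $\kappa_i$ its capped value, and
$P_i:=W_i-\kappa_i=(W_i-z_i)_+$ its price.
\end{definition}

Since $0\le W_i\le\max_{j\in T_i}X_j$, the function $z\mapsto\E{(W_i-z)_+}$ is
finite, continuous and non-increasing, with limits $+\infty$ and $0$. So $z_i$
exists, unless $c_i=0$ and $W_i$ is unbounded, in which case we set $z_i=+\infty$.
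In all cases $z_i$ is deterministic and $\E{P_i}=c_i$. The variables $W_i$,
$\kappa_i$ and $P_i$ are functions of the rewards in $T_i$. The player need not
observe them.

We first check that paying prices is, on average, the same as paying costs.

\begin{claim}\label{cl:prices}
Every strategy $\pi$ satisfies
$\E{\sum_{i\in S(\pi)}P_i}=\E{\sum_{i\in S(\pi)}c_i}$.
\end{claim}
\begin{proof}
No reward in $T_i$ is seen before $i$ is opened. Hence the event $i\in S(\pi)$ is
determined by the rewards outside $T_i$ and the private randomness of $\pi$, and
so it is independent of $P_i$. Therefore
$\E{\ind{i\in S(\pi)}P_i}=\Pr{i\in S(\pi)}\,c_i$, and we sum over $i$.
\end{proof}

With prices in place of costs, threshold strategies are optimal for each
realization separately.

\begin{claim}\label{cl:potential}
For every strategy $\pi$ and every realization of the rewards,
\[\textstyle
    y(S(\pi))-\sum_{i\in S(\pi)}P_i\ \le\ y_0\vee\max_{r\in R}\kappa_r ,
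\]
with equality if $\pi$ is a threshold strategy.
\end{claim}
\begin{proof}
Consider the potential
\[\textstyle
    \Psi(S):=y(S)\vee\max_{j\in A(S)}\kappa_j .
\]
Suppose that $\pi$ has opened $S$ and now opens $i$. Let
$M:=y(S)\vee\max_{j\in A(S)\setminus\{i\}}\kappa_j$. Opening $i$ removes
$\kappa_i$ from the potential and brings in $X_i$ and the capped values of the
children of $i$, whose maximum is $W_i$. As $W_i\ge\kappa_i$, we get
\begin{equation}\label{eq:step}
    \Psi(S\cup\{i\})-\Psi(S)\ =\ (M\vee W_i)-(M\vee\kappa_i)
    \ \le\ W_i-\kappa_i\ =\ P_i .
\end{equation}
Summing over the run gives
\begin{equation}\label{eq:sum}\textstyle
    y(S(\pi))\ \le\ \Psi(S(\pi))\ \le\ \Psi(\emptyset)+\sum_{i\in S(\pi)}P_i ,
\end{equation}
which is the desired inequality.

Now let $\pi$ be a threshold strategy, and recall that $\kappa_j\le z_j$ for all
$j$. By (T1) we have $M\le z_i$ at each step. So either $W_i=\kappa_i$, or
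$W_i>\kappa_i=z_i\ge M$, and in both cases \eqref{eq:step} is an equality. By (T2)
we have $\Psi(S(\pi))=y(S(\pi))$. Thus equality holds throughout \eqref{eq:sum}.
\end{proof}

\begin{thm}\label{thm:opt}
Every threshold strategy for the thresholds of Definition~\ref{def:thresholds} is
optimal, and its expected revenue is $\E{y_0\vee\max_{r\in R}\kappa_r}$.
\end{thm}
\begin{proof}
Take expectations in Claim~\ref{cl:potential}. By Claim~\ref{cl:prices}, the
left-hand side becomes the expected revenue of $\pi$. The right-hand side does not
depend on $\pi$.
\end{proof}

\begin{remark}\label{rem:correlated}
The same proof allows correlation through ancestors, as in~\cite{zhang}. Suppose
that opening $i$ reveals a finitely supported signal, drawn with fresh randomness
from a distribution depending on the signals $H_i$ of the proper ancestors of $i$.
Let $X_i$ be a function of $H_i$ and this signal. Define $z_i$ as the smallest
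solution of $\E{(W_i-z)_+\mid H_i}=c_i$; it is known as soon as $i$ is available.
Claim~\ref{cl:potential} uses no probability and is unchanged. In
Claim~\ref{cl:prices}, condition on the private randomness and on all signals
outside $T_i$. These determine whether $i$ is opened, and given them $P_i$ has
mean $\E{P_i\mid H_i}=c_i$.
\end{remark}

\subsection{Computing the Thresholds}\label{sec:compute}

To compute the thresholds we follow Definition~\ref{def:thresholds}, storing each
distribution as a sorted list of values and probabilities.

\begin{algorithm}[h]
\caption{Thresholds for a Tree}\label{alg:tree}
\KwData{The forest $T$, the costs, and the distributions of the rewards.}
\ForEach{box $i$, children before parents}{
    Compute the distribution of $W_i$ from
    $\Pr{W_i\le v}=\Pr{X_i\le v}\prod_{j\in\ch(i)}\Pr{\kappa_j\le v}$\;
    $\displaystyle z_i\gets\max_{v\in\operatorname{supp}W_i}
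        \frac{\E{W_i\,\ind{W_i\ge v}}-c_i}{\Pr{W_i\ge v}}$\;
    Obtain the distribution of $\kappa_i$ by moving all the mass of $W_i$ above
    $z_i$ to $z_i$\;
}
\end{algorithm}

\begin{thm}\label{thm:compute}
Algorithm~\ref{alg:tree} computes the thresholds with $O(n^2s)$ arithmetic
operations and comparisons. On rational input it runs in polynomial time and
space.
\end{thm}
\begin{proof}
The product formula holds because $X_i$ and the $\kappa_j$ for $j\in\ch(i)$ depend
on disjoint sets of rewards. Next, $\E{(W_i-z)_+}$ is the largest of $0$ and the
numbers $\E{(W_i-z)\ind{W_i\ge v}}$ for $v\in\operatorname{supp}W_i$. It is
therefore at most $c_i$ exactly when $z$ is at least every ratio in the algorithm.
The smallest such $z$ is $z_i$.

Taking maxima creates no new values, and each capping creates at most one. So
every list has at most $n(s+1)$ entries, all of them reward values or thresholds.
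Multiplying in the distribution function of one child takes a linear scan of two
lists, and each box is a child at most once. Finding $z_i$ and capping take a
linear scan each. In total there are $O(n)$ scans of length $O(ns)$.

It remains to bound the size of the numbers. Let $D$ be the product of the
denominators of all input numbers. Each probability we compute is that of an event
determined by the rewards, and so is a multiple of $1/D$. Hence $z_i$ is an
integer combination of $1$, reward values and earlier thresholds, divided by the
integer $k_i=D\,\Pr{W_i\ge v}\in[1,D]$, where $v$ attains the maximum. It follows
that the reward values and all thresholds have the common denominator
$Dk_1\cdots k_n\le D^{n+1}$. Since $z_i$ lies between $-c_i$ and the largest reward
value, all the numbers involved have polynomial length.
\end{proof}

\subsection{Relation to the Generalized Pandora's Rule}

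The proof of Theorem~\ref{thm:main} is now complete. We finish by checking that
our strategy is the one that~\cite{bfll} calls the Generalized Pandora's Rule.

In that paper, $T_i$ is arranged into a line $\mathcal L_i$, which starts with $i$
and always continues with an available box of largest generalized reservation
value. The generalized reservation value of $i$ is then the least $x\ge0$ such
that the optimal expected revenue on $\mathcal L_i$, with outside option $x$,
equals $x$. The rule is the threshold strategy for these values which stops when
indifferent.

\begin{claim}
The generalized reservation value of box $i$ is $(z_i)_+$. Consequently, the
Generalized Pandora's Rule is optimal.
\end{claim}
\begin{proof}
Assume by induction that the formula holds for the proper descendants of $i$, and
fix an outside option $x\ge0$. A threshold strategy on $T_i$ that stops when
indifferent opens only boxes of positive threshold, so with suitable tie-breaking
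it follows $\mathcal L_i$. Conversely, every strategy on $\mathcal L_i$ is
feasible on $T_i$. By Theorem~\ref{thm:opt}, the optimal expected revenue on
$\mathcal L_i$ is therefore
\[
    \E{x\vee\kappa_i}=x+\E{(\kappa_i-x)_+}.
\]
The last term vanishes for $x\ge z_i$. For $x<z_i$ it equals
$\E{(W_i-x)_+}-c_i$, which is positive by the minimality of $z_i$. This proves the
formula. Finally, since $y(S)\ge0$, a threshold strategy for the values $(z_i)_+$
that stops when indifferent obeys (T1) and (T2) for the values $z_i$.
\end{proof}

\section{Conclusion and Further Directions}

The optimality of Pandora's rule on trees comes down to the
inequality~\eqref{eq:step} and its equality case. The argument relies on each box
being the only entrance to its subtree, which is what makes its price independent
of the decision to open it. This fails when a box can be reached from several
parents, and there a threshold strategy need not be optimal~\cite{bfll}. It would
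be interesting to know whether a potential of the same kind gives approximation
guarantees for precedence graphs that are close to trees.

\begin{thebibliography}{99}

\bibitem[Armstrong(2017)]{armstrong}
M.~Armstrong. Ordered consumer search.
\emph{Journal of the European Economic Association}, 15(5), 2017.

\bibitem[Boodaghians et~al.(2020)]{bfll}
S.~Boodaghians, F.~Fusco, P.~Lazos, and S.~Leonardi. Pandora's box problem with
order constraints. In \emph{ACM Conference on Economics and Computation}, 2020.
arXiv:2002.06968.

\bibitem[Bowers and Waggoner(2024)]{bowers}
R.~Bowers and B.~Waggoner. Matching with nested and bundled Pandora boxes.
arXiv:2406.08711, 2024.

\bibitem[Brown et~al.(2010)]{bss}
D.~B. Brown, J.~E. Smith, and P.~Sun. Information relaxations and duality in
stochastic dynamic programs. \emph{Operations Research}, 58(4), 2010.

\bibitem[Choi(2026)]{choi}
M.~Choi. Understanding Pandora's rule: Why it works and when it works.
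arXiv:2612.02097, 2026.

\bibitem[Choi et~al.(2018)]{cdk}
M.~Choi, A.~Y. Dai, and K.~Kim. Consumer search and price competition.
\emph{Econometrica}, 86(4), 2018.

\bibitem[Choo et~al.(2025)]{choo}
D.~Choo, Y.~Pan, T.~Wang, M.~Tambe, A.~van Heerden, and C.~Johnson. Adaptive
frontier exploration on graphs with applications to network-based disease testing.
arXiv:2505.21671, 2025.

\bibitem[Keller and Oldale(2003)]{keller}
G.~Keller and A.~Oldale. Branching bandits: A sequential search process with
correlated pay-offs. \emph{Journal of Economic Theory}, 113(2), 2003.

\bibitem[Kleinberg et~al.(2016)]{kww}
R.~Kleinberg, B.~Waggoner, and E.~G. Weyl. Descending price optimally coordinates
search. In \emph{ACM Conference on Economics and Computation}, 2016.

\bibitem[Scully and Terenin(2025)]{scully}
Z.~Scully and A.~Terenin. The Gittins index: A design principle for
decision-making under uncertainty. arXiv:2506.10872, 2025.

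\bibitem[Tsitsiklis(1994)]{tsitsiklis}
J.~N. Tsitsiklis. A short proof of the Gittins index theorem.
\emph{Annals of Applied Probability}, 4(1), 1994.

\bibitem[Weber(1992)]{weber}
R.~Weber. On the Gittins index for multiarmed bandits.
\emph{Annals of Applied Probability}, 2(4), 1992.

\bibitem[Weiss(1988)]{weiss}
G.~Weiss. Branching bandit processes.
\emph{Probability in the Engineering and Informational Sciences}, 2(3), 1988.

\bibitem[Weitzman(1979)]{weitzman}
M.~L. Weitzman. Optimal search for the best alternative.
\emph{Econometrica}, 47(3), 1979.

\bibitem[Whittle(1980)]{whittle}
P.~Whittle. Multi-armed bandits and the Gittins index.
\emph{Journal of the Royal Statistical Society, Series B}, 42(2), 1980.

\bibitem[Yang et~al.(2025)]{yang}
Y.~Yang, R.~Zhang, J.~Morgenstern, and H.~Xu. Markovian Pandora's box.
arXiv:2502.00228, 2025.

\bibitem[Zhang(2026)]{zhang}
Y.~Zhang. Nested search. arXiv:2602.03720, 2026.

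\end{thebibliography}

\end{document}
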